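\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Ric}{Ric}

\title[Optimal decay of the $\pi_2$-systole]{Capillary prisms in higher dimensions, spectral scalar curvature, and the optimal decay of the $\pi_2$-systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Li proved that an energy-essential $3$-dimensional capillary prism with scalar curvature at least $1$ and upper angle $\alpha$ has relative $\pi_2$-systole $O(|\log\alpha|^{-1})$. We determine the optimal rate on $D^2\times T^{n-3}\times[0,1]$ for $3\le n\le7$, without the energy-essential hypothesis: it is $\alpha^{n/(n-1)}$. More generally, under a positive lower bound for $-\gamma\Delta+R$ with $0\le\gamma<\frac{4n}{n-1}$, the optimal rate is $\alpha^\kappa$, where
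\[
\kappa=\frac{4n-(n-1)\gamma}{4(n-1)-(n-2)\gamma}.
\]
For $\gamma>\frac{4n}{n-1}$ there is no decay.

In dimension three we prove a second estimate, which improves that of He and Li at every acute angle. It is sharp to first order as $\alpha\to\frac\pi2$, and with a new example it determines the optimal constant at $\alpha=\frac\pi3$ to within four percent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\pi_2$-systole $\sys_2$ of a Riemannian manifold is the least area of a homotopically nontrivial $2$-sphere. Bray--Brendle--Neves \cite{BBN} proved that $\sys_2\cdot\inf R\le8\pi$ on closed $3$-manifolds with $\pi_2\neq0$, and Xu \cite{Xu} lowered the constant when the manifold is not covered by $S^2\times\R$. Zhu \cite{Zhu} extended the bound $8\pi$ to $S^2\times T^{n-2}$ for $n\le7$, and Wang--Xie \cite{WX1,WX2} extended it to products of $S^2$ with a convex polyhedron. For disks in a mean convex $3$-manifold the sharp constant is $4\pi$, by Ambrozio \cite{Am}.

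He and Li \cite{HL} introduced capillary prisms as local models for $3$-manifolds of positive scalar curvature. They discovered that a small dihedral angle forces a small systole, and asked for the optimal constant. We find its order of magnitude in dimensions three to seven, under both pointwise and spectral curvature bounds.

\subsection{Capillary prisms}

\begin{definition}
A \emph{toric cylinder} is a compact Riemannian manifold with corners $(M^n,g)$ diffeomorphic to $D^2\times T^{n-3}\times[0,1]$. Its bottom, top and lateral faces are $\partial_-M$, $\partial_+M$ and $\partial_0M$. It has \emph{angle at most $\alpha$} if $\partial_0M$ meets $\partial_+M$ at dihedral angles at most $\alpha$ and meets $\partial_-M$ at dihedral angles at most $\frac\pi2$. It is a \emph{capillary prism} if moreover each face has mean curvature $\bar H\ge0$ for the outward normal $\bar N$.
\end{definition}

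For $n=3$ these are the prisms of \cite{HL}. In higher dimensions they are the analogue of Zhu's setting. A Lipschitz map $(D^2,\partial D^2)\to(M,\partial_0M)$ is homotopically nontrivial exactly when its boundary has nonzero winding number in the factor $\partial D^2$. We write $\sys_2(M,\partial_0M,g)$ for the infimum of the areas of such maps.\footnote{Immersions are used in \cite{HL}. In their setting the infimum is the same, since the areas of the embedded disks $\Sigma_t$ in Section \ref{sec:three} approach it as $t\to0$.} For $\alpha\in(0,\frac\pi2)$, let $\fs_n(\alpha)$ be the supremum of $\sys_2(M,\partial_0M,g)\cdot\inf R_g$ over capillary prisms of angle at most $\alpha$.

A $3$-dimensional prism is \emph{energy-essential} if all minimizers of its capillary functionals with angles in $[\alpha,\frac\pi2]$ are connected. For these prisms, the main estimate of \cite{HL} is
\begin{equation}\label{eq:HL}
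\sys_2\cdot\inf R_g\le4\pi\Psi(\alpha),\qquad \frac1\Psi+\log\Psi=1-\frac13\log\sin\alpha,\quad\Psi\in(0,1].
\end{equation}
Here $\Psi(\alpha)\sim3/|\log\alpha|$ as $\alpha\to0$. In the other direction, the standard cylindrical blocks of \cite{HL} give $\fs_3(\alpha)\ge4\pi(1-\cos\alpha)$, which has order $\alpha^2$.

\subsection{The optimal decay of the relative $\pi_2$-systole}
For $\kappa>0$ put
\[
G_\kappa(\beta)=\int_0^\beta\cos^{2/\kappa}t\,dt .
\]

\begin{theorem}\label{thm:main}
Let $3\le n\le7$ and $\kappa=\frac n{n-1}$. There is $c_n>0$ such that, for all $\alpha\in(0,\frac\pi2)$,
\[
c_n\,\alpha^{\frac n{n-1}}\le\fs_n(\alpha)\le4\pi\left(\frac{G_\kappa(\alpha)}{G_\kappa(\pi/2)}\right)^{\frac n{n-1}} .
\]
In particular $\fs_n(\alpha)$ has order $\alpha^{n/(n-1)}$.
\end{theorem}

The pointwise hypotheses can be weakened. For $\gamma\ge0$ and $R_0>0$, consider toric cylinders of angle at most $\alpha$ which carry a smooth function $u>0$ with
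\begin{equation}\label{eq:spectral}
-\gamma\Delta u+R_gu\ge R_0u\ \text{ in }M,\qquad \gamma\,\partial_{\bar N}u+2\bar Hu\ge0\ \text{ on each face}.
\end{equation}
Let $\fs_{n,\gamma}(\alpha)$ be the supremum of $R_0\cdot\sys_2(M,\partial_0M,g)$ over all such data. Thus $\fs_{n,0}=\fs_n$, and Theorem \ref{thm:main} is the case $\gamma=0$ of the next result.

\begin{theorem}\label{thm:spectral}
Let $3\le n\le7$.
\begin{enumerate}
\item If $0\le\gamma<\frac{4n}{n-1}$, there is $c_{n,\gamma}>0$ such that, for all $\alpha\in(0,\frac\pi2)$,
\[
c_{n,\gamma}\,\alpha^\kappa\le\fs_{n,\gamma}(\alpha)\le4\pi\left(\frac{G_\kappa(\alpha)}{G_\kappa(\pi/2)}\right)^{\kappa},
\qquad\kappa=\frac{4n-(n-1)\gamma}{4(n-1)-(n-2)\gamma}.
\]
\item If $\gamma>\frac{4n}{n-1}$, then $\inf_\alpha\fs_{n,\gamma}(\alpha)>0$.
\end{enumerate}
\end{theorem}

For $n=3$, the threshold $\gamma=6$ also appears in the spectral band inequality of Hirsch--Kazaras--Khuri--Zhang \cite{HKKZ}.

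We describe the proof of the upper bound. After reducing to dimension three, we inflate a drop from the bottom face with pressure $\Lambda_0$. Its contact angle is nearly right on the lateral face and nearly $\pi$ on the top face. If $(R_0+\kappa\Lambda_0^2)\sys_2>4\pi$, the Gauss--Bonnet formula forces the drop to reach the top face. The drop then links the upper edge, so a stable surface joins it to that edge. On this surface we lower the pressure and the contact angle together, at a rate for which a stable capillary curve can always be pushed further towards the edge. If $\alpha$ is too small, the curve survives until the pressure vanishes, and this contradicts $R_0>0$.

Weighted slicing goes back to Schoen--Yau \cite{SY} and Gromov--Lawson \cite{GL}, and we use the free boundary form of Brendle--Hung \cite{BH}. Capillary surfaces and rounded edges as tools for dihedral angles are due to Gromov \cite{Gr} and Li \cite{Li}. Our rounding is the one used in \cite{WX1,WX2}. Weighted capillary $\mu$-bubbles are also studied by Chai \cite{Ch}.

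\subsection{The constant in dimension three}
At moderate angles a different argument gives much better constants. Let
\[
\Phi(v)=\int_1^v\frac{(t-1)(2t+1)}{t\,(t^2+t+1)}\,dt,
\]
and define $v_\alpha>1$ by $\Phi(v_\alpha)=-\log\sin\alpha$.

\begin{theorem}\label{thm:three}
For every $\alpha\in(0,\frac\pi2)$,
\[
\fs_3(\alpha)\le\frac{12\pi}{1+v_\alpha+v_\alpha^2}<4\pi\Psi(\alpha).
\]
Moreover $\fs_3(\alpha)=4\pi(1-\cos\alpha)+O(\cos^2\alpha)$ as $\alpha\to\frac\pi2$, and
\[
2.09\,\pi<\fs_3(\pi/3)<2.17\,\pi .
\]
\end{theorem}

Thus the standard cylindrical blocks are optimal to first order at the right angle. The angle $\frac\pi3$ is the one used in \cite{HL} to build connected sums of $S^2\times S^1$. At that angle, their examples give $\fs_3>2\pi$, and \eqref{eq:HL} gives about $2.98\pi$ for energy-essential prisms.

The proof follows the capillary monotonicity method of Eichmair--Koerber \cite{EK} and He--Li, with two changes. We use a nonconstant test function in the second variation. We also follow just one component of the minimizer, whose area can only jump upwards, much as Huisken--Ilmanen \cite{HI} treat several horizons.

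We do not determine the exact value of $\fs_n(\alpha)$, and we do not treat the critical value $\gamma=\frac{4n}{n-1}$. The restriction $n\le7$ comes from the regularity of minimizing hypersurfaces. The lower bounds hold for all $n\ge3$.

\subsection{Organization of the paper}
Part I (Sections \ref{sec:prelim}--\ref{sec:proof}) proves the upper bound in Theorem \ref{thm:spectral}. Part II (Section \ref{sec:three}) proves the upper bounds in Theorem \ref{thm:three}. Part III (Section \ref{sec:examples}) contains the examples which give the lower bounds.

\section*{Part I. The decay estimate}

\section{Weighted capillary hypersurfaces}\label{sec:prelim}

\subsection{Preliminaries}
A \emph{weighted manifold} is a compact oriented Riemannian manifold $Y^m$ with a smooth function $f$. For $q\in(\frac{m-1}m,\infty]$ put
\[
R^q_f=R-2\Delta f-q|\nabla f|^2,\qquad\kappa(m,q)=\frac{mq-(m-1)}{(m-1)q-(m-2)}>0 .
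\]
When $q=\infty$, we take $f$ constant, $R^q_f=R$ and $\kappa=\frac m{m-1}$. The number $q'=2-1/q$ exceeds $\frac{m-2}{m-1}$, and
\begin{equation}\label{eq:kappa}
\kappa(m-1,q')=\kappa(m,q),\qquad\kappa(1,q)=q .
\end{equation}
A hypersurface with unit normal $N$ has weighted mean curvature $H_f=H+\partial_Nf$. With $f=\frac\gamma2\log u$ and $q=4/\gamma$, condition \eqref{eq:spectral} reads $R^q_f\ge R_0$, $\bar H_f\ge0$. The exponent in Theorem \ref{thm:spectral} is $\kappa(n,q)$.

Suppose that $\partial Y$ is smooth. A \emph{region} is a closed domain $\Omega\subset Y$ whose interface $\Sigma=\overline{\partial\Omega\setminus\partial Y}$ is smooth, embedded and transverse to $\partial Y$. Let $N$ be the normal of $\Sigma$ pointing out of $\Omega$. Let $\nu,\bar\nu$ be the outward conormals of $\Sigma$ and $\Omega\cap\partial Y$, and let $A,\II$ be the second fundamental forms of $\Sigma$ and $\partial Y$. The contact angle $\theta_\Omega$ is measured inside $\Omega$, so $\cos\theta_\Omega=-\langle N,\bar N\rangle$.

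For $\Lambda\ge0$ and smooth $\theta:\partial Y\to(0,\pi)$, consider
\[
\cA(\Omega)=\int_\Sigma e^f-\Lambda\int_\Omega e^f-\int_{\Omega\cap\partial Y}e^f\cos\theta .
\]
A region is a \emph{solution} if $H_f=\Lambda$ and $\theta_\Omega=\theta$. It is an \emph{inner barrier} if $H_f<\Lambda$ and $\theta_\Omega>\theta$, and an \emph{outer barrier} if both inequalities are reversed.

Vary a solution with normal speed $\psi$. The derivatives of $H_f$ and of $\theta-\theta_\Omega$ are, respectively (compare \cite{RS,Ch}),
\begin{align*}
L\psi&=-\Delta_\Sigma\psi-\langle\nabla f,\nabla_\Sigma\psi\rangle-\big(\Ric(N,N)+|A|^2-\nabla^2f(N,N)\big)\psi,\\
B\psi&=\partial_\nu\psi-\frac{\II(\bar\nu,\bar\nu)+\cos\theta\,A(\nu,\nu)-\partial_{\bar\nu}\theta}{\sin\theta}\,\psi .
\end{align*}
The solution is \emph{stable} if $L$, with the boundary condition $B\psi=0$, is nonnegative.

\begin{lemma}\label{lem:exist}
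Let $m\in\{2,3\}$, and let $\Omega_-\subset\Omega_+$ be an inner and an outer barrier with disjoint interfaces. Then $\cA$ has a minimizer among Caccioppoli sets between $\Omega_-$ and $\Omega_+$. Every minimizer is a stable solution whose interface avoids those of $\Omega_\pm$.
\end{lemma}

\begin{proof}
Existence follows from the direct method. Enlarge $\Omega_-$ slightly to $\Omega'$ through inner barriers whose interfaces form a foliation, with unit normal $X$. Apply the divergence theorem to $e^fX$ on $\Omega'\setminus\Omega$. This gives $\cA(\Omega\cup\Omega')<\cA(\Omega)$ unless $\Omega'\setminus\Omega$ is null, so every minimizer contains $\Omega'$. The argument at $\Omega_+$ is the same. Minimizers are therefore unconstrained near their interfaces, and they are smooth by \cite{Ta,DM1,DM2}.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\Sigma$ be a two-sided hypersurface with $H_f=\Lambda$ and contact angle $\theta$. For $\varphi>0$ on $\Sigma$, put $w=f+\log\varphi$. Then
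\begin{align}
R^{q'}_w(\Sigma)&\ge R^q_f(Y)+\kappa(m,q)\Lambda^2+2L\varphi/\varphi,\label{eq:int}\\
H_w(\partial\Sigma)&=\frac{\bar H_f+\Lambda\cos\theta-\partial_{\bar\nu}\theta}{\sin\theta}+B\varphi/\varphi .\label{eq:bdry}
\end{align}
\end{lemma}

\begin{proof}
By the Gauss equation, $R_\Sigma-2\Delta_\Sigma w-R^q_f(Y)-2L\varphi/\varphi$ equals
\[
\Big[q|\nabla_\Sigma f|^2-2\langle\nabla_\Sigma f,\nabla_\Sigma w\rangle+2|\nabla_\Sigma w|^2\Big]+\Big[\Lambda^2+|A|^2+(q-1)(\partial_Nf)^2\Big].
\]
The first bracket is at least $q'|\nabla_\Sigma w|^2$. In the second, use $|A|^2\ge(\Lambda-\partial_Nf)^2/(m-1)$ and minimize over $\partial_Nf$. The minimum is $\kappa(m,q)\Lambda^2$.

If $k$ is the mean curvature of $\partial\Sigma$ in $\Sigma$, the identity $\bar N=\sin\theta\,\nu-\cos\theta\,N$ gives
\[
\II(\bar\nu,\bar\nu)+\cos\theta\,A(\nu,\nu)+\sin\theta\,(k+\partial_\nu f)=\bar H_f+\Lambda\cos\theta .
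\]
This is \eqref{eq:bdry}.
\end{proof}

If $m\le7$, every nonzero class in $H_{m-1}(Y,\partial Y;\mathbb Z)$ has a representative of least weighted area. Its components are smooth, two-sided, stable and orthogonal to $\partial Y$; see \cite{Gru,BH}. Equip a component $\Sigma$ with the weight $w$ given by a first eigenfunction $\varphi$. We call the result a \emph{slice} of $Y$. By Lemma \ref{lem:descent},
\begin{equation}\label{eq:slice}
R^{q'}_w(\Sigma)\ge R^q_f(Y),\qquad H_w(\partial\Sigma)=\bar H_f .
\end{equation}

\subsection{Rounding an edge}

\begin{lemma}\label{lem:round}
Let two faces $F_0,F_1$ of a weighted manifold meet along a closed edge $Z$ with exterior angle $\Theta:Z\to(0,\pi)$. For small $\eps$, one can cut off a neighborhood of $Z$ of size $O(\eps)$ by a hypersurface $Z_\eps$ which joins $F_0$ smoothly to $F_1$. It carries a function $\sigma:Z_\eps\to[0,1]$ with the following properties, for fixed $\delta>0$ and uniformly as $\eps\to0$.
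\begin{enumerate}
\item Where $\delta\le\sigma\le1-\delta$, we have $H_f\to\infty$ and $H_f/|\nabla\sigma|\to\Theta$.
\item Where $|\sigma-i|\le\delta$, for $i\in\{0,1\}$, the tangent planes are within $C\delta+o(1)$ of those of $F_i$, and $H_f\ge H_f(F_i)-C\delta-o(1)$.
\end{enumerate}
The constant $C$ is independent of $\delta$ and $\eps$.
\end{lemma}

\begin{proof}
Let $x_0,x_1\le0$ be the signed distances to the slightly extended faces. Choose a smooth function $h$ with $h(t)=|t|$ for $|t|\ge1$ and $h''>0$ on $(-1,1)$. Take the zero set of
\[
\rho=\tfrac12\big(x_0+x_1+\eps h((x_1-x_0)/\eps)\big).
\]
With $s=(1+h')/2$ we have
\[
\nabla\rho=(1-s)\nabla x_0+s\nabla x_1,\qquad
\nabla^2\rho=(1-s)\nabla^2x_0+s\nabla^2x_1+\frac{h''}{2\eps}\,d(x_1-x_0)^2 .
\]
Let $\sigma$ be the fraction of the angle from $\nabla x_0$ to $\nabla x_1$ through which $\nabla\rho$ has turned. The last term of the Hessian is nonnegative, which gives (2). After dilation by $1/\eps$, the hypersurface converges to a cylinder over a plane curve. This curve is strictly convex where $0<\sigma<1$, and its curvature is $\Theta|\nabla\sigma|$. This gives (1).
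\end{proof}

\subsection{Angle profiles}\label{ss:profiles}
Fix $R_0>0$, $\kappa\in(0,\frac32]$ and $\bar\Lambda>0$, and write $G=G_\kappa$. Fix also a smooth function $\beta:[0,\bar\Lambda]\to(0,\frac\pi2)$ with
\begin{equation}\label{eq:path}
\beta'(\Lambda)>\frac{2\Lambda}{R_0+\kappa\Lambda^2}\,\frac{G(\beta(\Lambda))}{G'(\beta(\Lambda))}.
\end{equation}

\begin{definition}
An \emph{angle profile} on a weighted manifold $Y$ with smooth boundary is a smooth family of functions $\theta_\Lambda:\partial Y\to\R$, nondecreasing in $\Lambda\in[0,\bar\Lambda]$, with the following property. Each point of $\partial Y$ has a neighborhood on which one of these conditions holds for all $\Lambda$:
\begin{itemize}
\item[(L)] $\theta_\Lambda$ is a constant less than $\frac\pi2$, and $\bar H_f>0$;
\item[(T)] $\theta_\Lambda=\frac\pi2+\beta(\Lambda)$, and $\bar H_f>0$;
\item[(E)] $\bar H_f>|\nabla\theta_\Lambda|+\bar\Lambda$;
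\item[(D)] $\theta_\Lambda<0$, and $\bar H_f>-\bar\Lambda$.
\end{itemize}
\end{definition}

The four types model the lateral face, the top face, a rounded edge and the surface of a drop. By \eqref{eq:slice}, an angle profile restricts to an angle profile on every slice.

Let $U\subset\partial Y$ be a smooth compact domain. A \emph{lens} over $U$ is the region between $U$ and the normal graph of a $C^2$-small function which is positive inside $U$ and has a simple zero along $\partial U$. Its contact angle is positive, and its interface has $H_f$ close to $-\bar H_f$.

To obtain angles in $(0,\pi)$ we use a \emph{truncation}. This is a smooth function $\chi:\R\to[\eps,\pi-\eps]$ with $0\le\chi'\le1$ and $\chi(t)=t$ on $[2\eps,\pi-2\eps]$. We always choose $\eps$ small after the lenses have been fixed.

\section{An obstruction on surfaces}\label{sec:surface}

\begin{proposition}\label{prop:surface}
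Let $(S^2,f)$ be a connected weighted surface with $R^q_f\ge R_0$, where $\kappa(2,q)=\kappa$. Then $S$ has no angle profile with $\min\theta_{\bar\Lambda}<0$ and $\max\theta_0>\pi$.
\end{proposition}

The rate in \eqref{eq:path} comes from the following inequality.

\begin{lemma}\label{lem:ode}
Let $\rho>0$, $\Lambda\ge0$ and $\beta\in(0,\frac\pi2)$. Suppose that
\[
-2w''\ge\kappa (w')^2+\kappa\Lambda^2+\rho
\]
on a compact interval. Suppose that the outward derivative of $w$ is at least $-\Lambda\tan\beta$ on a set $\cT$ of endpoints, and is nonnegative at any other endpoint. Then
\[
\int e^w\le\frac{2\Lambda}{\rho+\kappa\Lambda^2}\,\frac{G(\beta)}{G'(\beta)}\sum_{\cT}e^w .
\]
In particular $\Lambda>0$ and $\cT\ne\emptyset$.
\end{lemma}

\begin{proof}
Split the interval at the maximum of the strictly concave function $w$, and orient each nondegenerate piece away from that point. At its far end $w'<0$, so this end belongs to $\cT$.

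On such a piece write $w'=-\mu\tan x$, where $\mu^2=\Lambda^2+\rho/\kappa$. Then $x\ge0$ and $x'\ge\kappa\mu/2$, so $w-\frac2\kappa\log\cos x$ is nondecreasing. If $x_1,w_1$ are the values at the far end, it follows that the integral of $e^w$ over the piece is at most
\[
\frac{2}{\kappa\mu}\,\frac{G(x_1)}{G'(x_1)}\,e^{w_1},\qquad\text{where }\tan x_1\le\frac\Lambda\mu\tan\beta .
\]
Now $(G'\tan x)'/G'=1-(\frac2\kappa-1)\tan^2x$ is decreasing, so $G/(G'\tan x)$ is increasing. Hence $G(x_1)/G'(x_1)\le\frac\Lambda\mu\,G(\beta)/G'(\beta)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
Suppose that such a profile exists. For a small generic $\delta>0$, the sets
\[
U_-=\{\theta_{\bar\Lambda}\le-\delta\},\qquad U_+=\{\theta_0\ge\pi+\delta\}
\]
are disjoint nonempty smooth domains in $\partial S$. Every point outside $U_-$ has type (L), (T) or (E), and every point of $U_+$ has type (E). Let $\Omega_-$ be a lens over $U_-$, and let $\Omega_+$ be the closed complement of a lens over $U_+$.

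By \emph{problem $\Lambda$} we mean the problem with data $(\Lambda,\chi\circ\theta_\Lambda)$. Then $\Omega_-$ is an inner barrier for problem $\bar\Lambda$, and $\Omega_+$ is an outer barrier for every problem $\Lambda$. Sliding $\Omega_+$ through nearby outer barriers shows, by the maximum principle, that all solutions contained in $\Omega_+$ stay a fixed distance from its interface. Since $S$ is connected, every region between $\Omega_-$ and $\Omega_+$ has nonempty interface.

\medskip\noindent
\textbf{Step 1: Lowering the pressure.} Let $\Omega$ be a stable solution of problem $\Lambda$ which lies in $\Omega_+$ and contains a neighborhood of $\Omega_-$. We claim that $\Lambda>0$, and that a small enlargement of $\Omega$ is an inner barrier for some problem $\Lambda'<\Lambda$.

Let $\Gamma$ be a component of the interface, and let $\cT$ be its set of endpoints of type (T). By \eqref{eq:path} there is $\eta\in(0,R_0/2)$ such that
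\[
b:=\frac{2\Lambda}{R_0-2\eta+\kappa\Lambda^2}\,\frac{G(\beta(\Lambda))}{G'(\beta(\Lambda))}<\beta'(\Lambda).
\]
By stability, the problem $(L+\eta,B)$ is uniquely solvable and obeys the maximum principle. Given a smooth $h>0$, let $\varphi>0$ solve $(L+\eta)\varphi=h$, $B\varphi=0$. By \eqref{eq:kappa} and \eqref{eq:int}, the function $w=f+\log\varphi$ satisfies the differential inequality of Lemma \ref{lem:ode} with $\rho=R_0-2\eta$. In particular $\Gamma$ is an arc. The boundary hypotheses of that lemma follow from \eqref{eq:bdry}. Thus $\Lambda>0$, $\cT\ne\emptyset$, and
\[
\int_\Gamma e^f\varphi\le b\sum_\cT e^f\varphi .
\]

Now solve
\[
(L+\eta)\psi_0=-1,\quad B\psi_0=b\,\mathbf 1_\cT,\qquad\qquad(L+\eta)\psi_1=0,\quad B\psi_1=\mathbf 1_\cT .
\]
Green's formula gives
\[
\int_\Gamma e^fh\psi_0=b\sum_\cT e^f\varphi-\int_\Gamma e^f\varphi\ge0 .
\]
Since $h>0$ was arbitrary, $\psi_0\ge0$. Also $\psi_1>0$. Hence $\psi=\psi_0+(\beta'(\Lambda)-b)\psi_1$ satisfies
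\[
\psi>0,\qquad L\psi<-1,\qquad B\psi=\beta'(\Lambda)\mathbf 1_\cT\le\partial_\Lambda(\chi\circ\theta_\Lambda).
\]
A small perturbation of $\psi$ gives $B\psi<\partial_\Lambda(\chi\circ\theta_\Lambda)$ and preserves the first two inequalities. Move every component outwards with such a speed for a short time $t$. The result is an inner barrier for problem $\Lambda-t$.

\medskip\noindent
\textbf{Step 2: Increasing limits.} Let $\Omega_1\subset\Omega_2\subset\cdots$ be stable solutions, as in Step 1, of problems $\Lambda_i\searrow\Lambda_\infty$. Suppose that $\Omega_i$ minimizes its functional among sets between $\Omega_i$ and $\Omega_+$. We claim that a subsequence converges smoothly to a stable solution of problem $\Lambda_\infty$.

Comparison with $\Omega_+$ bounds the lengths of the interfaces. Their curvatures are bounded and their contact angles lie in $[\eps,\pi-\eps]$, so the lengths of their components are bounded below. After passing to a subsequence, the components converge smoothly to finitely many immersed arcs, transverse to $\partial S$ at their ends. It remains to exclude a point $x$ where two branches meet, or where the interior of an arc touches $\partial S$.

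Take $r$ small and then $i$ large. In $B_r(x)$ the interface of $\Omega_i$ consists of disjoint curves close to lines through $x$ or rays from $x$. Call the space between two adjacent curves a \emph{gap}. In the case of tangency with $\partial S$, the space between $\partial S$ and the nearest curve is also a gap. Each gap is a thin strip, or is close to a sector of angle less than $\pi$.

If a gap lies outside $\Omega_i$, filling it near $x$ lowers $\cA$ by a positive multiple of $r$. For a strip along $\partial S$ this uses $1+\cos\theta>0$, and for a sector it uses the triangle inequality. So all gaps lie in $\Omega_i$. Adjacent pieces alternate between $\Omega_i$ and its complement. Hence there is exactly one gap, and it equals $\Omega_i\cap B_r(x)$. Its width at $x$, measured along a fixed transversal or along $\partial S$, is positive and tends to zero. This contradicts $\Omega_i\subset\Omega_{i+1}$.

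\medskip\noindent
\textbf{Step 3: Conclusion.} Let $\Lambda_1=\bar\Lambda$, and obtain $\Omega_1$ from Lemma \ref{lem:exist}. Given $(\Omega_i,\Lambda_i)$, let $\lambda_i$ be the infimum of those $\Lambda$ for which problem $\Lambda$ has an inner barrier containing $\Omega_i$ and lying in the relative interior of $\Omega_+$. By Step 1, $\lambda_i<\Lambda_i$. Choose such a barrier with $\Lambda_{i+1}<\min\{\Lambda_i,\lambda_i+1/i\}$, and let $\Omega_{i+1}$ be a minimizer between it and $\Omega_+$.

By Step 2 the limit is a stable solution of problem $\Lambda_\infty$. Applying Step 1 to it gives $\Lambda'<\Lambda_\infty$ with $\lambda_i\le\Lambda'$ for all $i$. Then $\Lambda_\infty\le\Lambda'$, a contradiction.
\end{proof}

\section{The angle to systole inequality}\label{sec:proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:spectral}]
Suppose that $(M,g,f)$ violates the bound. Let $\psi$ be the sum of the signed distances to the faces, each smoothly cut off near its face with slope in $[0,1]$. Then $\partial_{\bar N}\psi>0$ on all faces. Replace $g$ by $e^{2t\psi}g$ with $t>0$ small, and lower $R_0$ slightly. The angles are unchanged, the bound still fails, and now $R^q_f>R_0$ and $\bar H_f>0$.

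The failure of the bound allows us to choose $0<\Lambda_0<\bar\Lambda$ with
\[
\sys_2(M,\partial_0M,g)>a_0:=\frac{4\pi}{R_0+\kappa\Lambda_0^2},\qquad G(\alpha)\Big(1+\frac{\kappa\bar\Lambda^2}{R_0}\Big)^{1/\kappa}<G\Big(\frac\pi2\Big).
\]
For small $t>0$, the equation
\[
G(\beta(\Lambda))=e^{t(1+\Lambda)}\,G(\alpha)\Big(1+\frac{\kappa\Lambda^2}{R_0}\Big)^{1/\kappa}
\]
defines a function $\beta:[0,\bar\Lambda]\to(\alpha,\frac\pi2)$ satisfying \eqref{eq:path}. We construct a surface which contradicts Proposition \ref{prop:surface}.

\medskip\noindent
\textbf{Step 1: An angle profile.} Round both edges of $M$ by Lemma \ref{lem:round}, obtaining $M'$. Fix $\eta>0$ with $4\eta<\beta(0)-\alpha$. Let $\theta_\Lambda$ equal $-\eta$ on the bottom face, $\frac\pi2-2\eta$ on the lateral face, and $\frac\pi2+\beta(\Lambda)$ on the top face. Across the lower rounding let it increase monotonically. Across the upper rounding let it increase to $\pi+\eta$ and then decrease to its top value.

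The total variations are $\frac\pi2-\eta$ and at most $\pi+4\eta-\beta(0)$, which are less than the exterior angles. We may therefore take $\theta_\Lambda$ to be a function of $\sigma$ which is constant near $0$ and $1$, has slope less than $\min\Theta$ in absolute value, and is nondecreasing in $\Lambda$. For a sufficiently fine rounding, Lemma \ref{lem:round} shows that this is an angle profile using only the types (L), (T) and (E).

Let $P\subset\partial M'$ be the union of the lateral face and the two roundings. Let $\xi$ be the closed $1$-form on $P$ which measures winding number. If the rounding parameter $\eps$ is small, then
\begin{equation}\label{eq:large}
\text{every disk in $M'$ with boundary in $P$ and $\textstyle\int\xi\ne0$ has area greater than $a_0$.}
\end{equation}
Indeed, extend $g$ slightly beyond $M$, dilate the factor $D^2$ by $1+C\eps$, and apply the nearest point projection to $M$. This map takes $P$ into $\partial_0M$. It is $(1+O(\eps))$-Lipschitz because the edges of $M$ are convex.

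\medskip\noindent
\textbf{Step 2: Reduction to dimension three.} Choose $\zeta:\partial M'\to[0,1]$ which passes from $0$ on the lateral side to $1$ on the top side, with $d\zeta$ supported in $\{\theta_0>\pi\}$. Let $\omega_1,\dots,\omega_{n-3}$ be the standard forms on the torus. Then
\[
\int_{\partial M'}d\zeta\wedge\xi\wedge\omega_1\wedge\dots\wedge\omega_{n-3}\ne0 .
\]
Take successive slices dual to $\omega_{n-3},\dots,\omega_1$, each time keeping a component on whose boundary the remaining form has nonzero integral. By \eqref{eq:kappa} and \eqref{eq:slice}, we obtain a connected weighted $3$-manifold $Y$ with an angle profile. Renaming its weight and parameter, we have $R^q_f>R_0$ and $\kappa(3,q)=\kappa$.

Some component $F$ of $\partial Y$ has $\int_Fd\zeta\wedge\xi\ne0$. A regular level set $z$ of $\zeta|_F$, at a level in $(0,1)$, divides $F$ into the sublevel set $F^-$ and the superlevel set $F^+$. We orient $z$ as $\partial F^-$. Then $\int_z\xi\ne0$, and $\theta_0>\pi$ on $z$.

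We next arrange that
\begin{equation}\label{eq:onto}
H_2(\partial Y;\Q)\to H_2(Y;\Q)\ \text{ is onto.}
\end{equation}
If it is not, minimize weighted area in an integral class outside the image. This is possible because $\bar H_f\ge0$. Some component of the minimizer is closed, interior and nonseparating, and we cut $Y$ along it. The new boundary components have $\bar H_f=0$. After at most $b_1(Y)$ cuts, \eqref{eq:onto} holds.

A small conformal change which increases the metric restores $\bar H_f>0$. It preserves all strict inequalities, as well as \eqref{eq:large} for disks in $Y$ with boundary in $F\cap P$. Finally, redefine $\theta_\Lambda=\frac\pi4$ on $\partial Y\setminus F$.

\medskip\noindent
\textbf{Step 3: A drop which links the edge.} Write $\bar\theta=\theta_{\bar\Lambda}$, and choose a small generic $\delta>0$. Take a lens over $\{\bar\theta\le-2\delta\}$ and the closed complement of a lens over $\{\bar\theta\ge\pi-\delta/2\}$. They are an inner and an outer barrier for the data $(\Lambda_0,\hat\theta)$, where $\hat\theta=\chi(\bar\theta+\delta)$. Lemma \ref{lem:exist} gives a stable solution $\Omega$ between them. Let $\Sigma$ be its interface and put $X=\overline{Y\setminus\Omega}$. If the truncation parameter is less than $\delta/4$, then
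\begin{equation}\label{eq:slack}
\hat\theta>\bar\theta\quad\text{on }\partial\Sigma .
\end{equation}

The surface $X\cap F^-$ lies in $P$, and its boundary consists of $z$ and $\partial\Sigma\cap F^-$. By Stokes' theorem, some component $\Sigma_0$ of $\Sigma$ has a boundary circle in $F^-$ on which $\xi$ has nonzero integral.

We claim that $\partial\Sigma_0$ meets $F^+$. Otherwise all its points have type (L) or (E). Apply Lemma \ref{lem:descent} with a first eigenfunction. Then $H_w(\partial\Sigma_0)\ge0$, and integrating \eqref{eq:int} gives
\[
(R_0+\kappa\Lambda_0^2)\,|\Sigma_0|\le2\int_{\Sigma_0}K+2\int_{\partial\Sigma_0}k .
\]
By Gauss--Bonnet, $\Sigma_0$ is a disk of area at most $a_0$. This contradicts \eqref{eq:large} and proves the claim.

Pushing an arc of $\Sigma_0$ into $\Omega$, we obtain an arc $a$ from $F^-$ to $F^+$ which avoids $X$. It follows that
\begin{equation}\label{eq:link}
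[z]\ne0\quad\text{in }H_1(X;\Q).
\end{equation}
Indeed, suppose that $z=\partial C$ in $X$. Then the cycle $C-F^-$ has intersection number $\pm1$ with $[a]\in H_1(Y,\partial Y)$. But every component of $\partial Y$ has intersection number zero with $[a]$, since both ends of $a$ lie on $F$. This contradicts \eqref{eq:onto}.

\medskip\noindent
\textbf{Step 4: A surface joining the drop to the edge.} The manifold $X$ has an edge along $\partial\Sigma$ with exterior angle $\hat\theta$. Its face $\Sigma$ has outward weighted mean curvature $-\Lambda_0>-\bar\Lambda$. Round this edge by Lemma \ref{lem:round}, with $F_0\subset\partial Y$ and $F_1=\Sigma$, and call the result $X'$.

By \eqref{eq:slack} there is $\eta'>0$ with $\hat\theta-\eta'>\max\{\bar\theta,0\}$ on $\partial\Sigma$. Extend $\theta_\Lambda$ and $\hat\theta$ to be constant along the normals of $\partial Y$. On the rounding, replace $\theta_\Lambda$ by
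\[
\theta_\Lambda-h(\sigma)\,(\hat\theta-\eta'),
\]
where $h=0$ near $0$, $h=1$ near $1$, and $|h'|(\hat\theta-\eta')<\hat\theta$. Continue it over $\Sigma$ by negative functions, nondecreasing in $\Lambda$. For a sufficiently fine rounding this is an angle profile on $X'$. Indeed, by Lemma \ref{lem:round}, points with $\sigma$ near $0$ keep the type of the nearby points of $\partial Y$. Points with $\sigma$ near $1$ and points of $\Sigma$ have type (D). The remaining points of the rounding have type (E).

In $X'$, the cycle $z$ is homologous to a cycle $z'\subset\Sigma$, namely a copy of $\partial\Sigma\cap F^-$. By \eqref{eq:link}, some class in $H_2(X',\partial X';\mathbb Z)$ has nonzero intersection with $z$. Hence some connected slice $S$ of $X'$ has $S\cdot z=S\cdot z'\ne0$. Its boundary meets $z$, where $\theta_0>\pi$, and meets $z'$, where $\theta_{\bar\Lambda}<0$. By \eqref{eq:kappa} and \eqref{eq:slice}, this contradicts Proposition \ref{prop:surface}.
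\end{proof}

\section*{Part II. The constant in dimension three}

\section{Monotonicity along one capillary disk}\label{sec:three}

\subsection{A test function on disks}
On a Riemannian disk $\Sigma$ with Gauss curvature $K$ and boundary curvature $k$, put
\[
Q(\psi)=\int_\Sigma\big(|\nabla\psi|^2+(K-1)\psi^2\big)+\int_{\partial\Sigma}k\psi^2 .
\]

\begin{lemma}\label{lem:disk}
Suppose that $|\Sigma|=6\pi/(1+v+v^2)$ with $v>1$. Then there is a Lipschitz function $\psi>0$ with
\[
Q(\psi)\le\frac{v-1}{v\,|\Sigma|}\Big(\int_{\partial\Sigma}\psi\Big)^2 .
\]
\end{lemma}

\begin{proof}
We use parallel curves, as in \cite{GL} and \cite[Section 3.1]{HL}. Let $d$ be the distance to $\partial\Sigma$, let $\rho=\max d$, and let $\ell(s)$ be the length of $\{d=s\}$. The Fiala--Hartman inequality (\cite{Ha}, \cite[Chapter 4]{SST}) and Gauss--Bonnet give, in the sense of distributions on $(0,\rho)$,
\[
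\ell'(s)\le-\int_{\{d<s\}}K-\int_{\partial\Sigma}k .
\]
Let $h\in C^{1,1}([0,\rho])$ be nonincreasing with $h'(\rho)=0$. Two integrations by parts yield
\begin{equation}\label{eq:parallel}
\int_\Sigma K\,h(d)+h(0)\int_{\partial\Sigma}k\le2\pi h(\rho)-h'(0)|\partial\Sigma|-\int_\Sigma h''(d).
\end{equation}

Put $\lambda=(1+2v^3)/3$, and solve $2rr''+(r')^2+r^2=\lambda$ with $r(0)=1$, $r'(0)=0$. The first integral is
\[
(r')^2=\lambda-\frac{r^2}3-\frac{2v^3}{3r}\le\lambda-v^2=:\mu^2 .
\]
The solution increases to a maximum, at which $r^2\ge\lambda$. Continue it as a constant from there on. Then $r\in C^{1,1}$ and $2rr''+(r')^2+r^2\ge\lambda$.

Take $\psi=r(\rho-d)$ and put $b=\int_{\partial\Sigma}\psi$. By \eqref{eq:parallel} with $h(s)=r(\rho-s)^2$,
\[
Q(\psi)\le2\mu b-(\lambda|\Sigma|-2\pi)\le\frac{\mu^2b^2}{\lambda|\Sigma|-2\pi}.
\]
Here $\mu^2=\frac13(v-1)^2(2v+1)$ and $\lambda|\Sigma|-2\pi=\frac13v(v-1)(2v+1)|\Sigma|>0$, which proves the lemma.
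\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{thm:three}}
By scaling and the conformal perturbation of Section \ref{sec:proof}, we may assume that $R_g\ge2$ and that the faces are strictly mean convex. For $t\in(0,\cos\alpha)$, let $\cA_t$ be the functional with $f=0$, $\Lambda=0$ and $\cos\theta=t$. In a slight extension of $M$, the faces $\partial_\pm M$ are the interfaces of barriers, so Lemma \ref{lem:exist} applies. The second variation on each component of a minimizing interface is at most $Q$. Testing with constants shows that each component is a disk of area at most $2\pi$.

For $t\le t'$ we have
\[
\cA_t(\Omega\cap\Omega')+\cA_{t'}(\Omega\cup\Omega')\le\cA_t(\Omega)+\cA_{t'}(\Omega').
\]
Hence $\cA_t$ has a largest minimizer $\Omega_t$, and $\Omega_t$ increases with $t$. Its complement is connected, since filling a component which misses $\partial_+M$ would lower $\cA_t$. Every properly embedded disk separates $M$, so each component of $\Omega_t$ has a single disk as its interface.

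Let $\Omega^0_t$ be the component containing $\partial_-M$, with disk $\Sigma_t$. Put
\[
I(t)=|\Sigma_t|,\qquad s(t)=|\Omega_t^0\cap\partial_0M| .
\]
The disk $\Sigma_t$ is homotopically nontrivial, so $\sys_2\le I(t)$. For $t<t'$, the inequality $\cA_t(\Omega_t)\le\cA_t(\Omega_t\cup\Omega^0_{t'})$ gives $I(t)\le I(t')$. This holds even if components have merged between $t$ and $t'$.

As $t\searrow t_0$, the sets $\Omega_t$ decrease to a minimizer containing $\Omega_{t_0}$, hence to $\Omega_{t_0}$. The convergence is smooth by \cite{DM1}. So for $t,t'$ in a short interval $(t_0,t_0+\eps)$, the set $\Omega^0_{t'}$ avoids $\Omega_t\setminus\Omega^0_t$. Exchanging components gives
\[
e(t):=I(t)-t\,s(t)\le I(t')-t\,s(t').
\]
Thus $e$ is concave on this interval, and $e'=-s$ almost everywhere. Such intervals cover all but countably many $t$. For almost every $t$, therefore, $e$ has a second order expansion with $e''=-s'$, and $I'=ts'$.

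At such a $t$, deform $\Sigma_t$ with normal displacement $(t'-t)\psi$ and use the result as a competitor at $t'$. Comparing second order terms gives
\[
s'(t)\ge\frac2{\sqrt{1-t^2}}\int_{\partial\Sigma_t}\psi-Q(\psi)
\]
for all smooth $\psi$, and hence for all Lipschitz $\psi$. Constants show that $I(t)<2\pi$. Write $I=6\pi/(1+v+v^2)$, and optimize over multiples of the function in Lemma \ref{lem:disk}. We obtain
\[
-\frac d{dt}\Phi(v(t))=\frac{v-1}{v}\,\frac{I'}{I}\ge\frac t{1-t^2}\qquad\text{for almost every }t .
\]
The function $\Phi(v(t))$ is nonincreasing and nonnegative. Integration over $(0,\cos\alpha)$ therefore gives $\Phi(v(0^+))\ge-\log\sin\alpha$. Hence $v(0^+)\ge v_\alpha$ and
\[
2\sys_2(M,\partial_0M,g)\le\frac{12\pi}{1+v_\alpha+v_\alpha^2}.
\]

To compare with \eqref{eq:HL}, put $x=3/(1+v+v^2)$. The derivative of $3(1/x+\log x-1)$ in $v$ is $v(v+2)\Phi'(v)$, which exceeds $\Phi'(v)$ for $v>1$. So $x<\Psi(\alpha)$ at $v=v_\alpha$.

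Since $\Phi(v)=\frac12(v-1)^2+O((v-1)^3)$, we have $v_\alpha=1+\cos\alpha+O(\cos^2\alpha)$. Our bound is thus $4\pi(1-\cos\alpha)+O(\cos^2\alpha)$. It matches the lower bound $4\pi(1-\cos\alpha)$ of \cite[Section 5.1]{HL}. Finally,
\[
\Phi(v)=\frac32\log\frac{v^2+v+1}3-\log v-\sqrt3\Big(\arctan\frac{2v+1}{\sqrt3}-\frac\pi3\Big),
\]
so $\Phi(1.69)<0.143<-\log\sin\frac\pi3$. Hence $v_{\pi/3}>1.69$ and $\fs_3(\pi/3)<2.17\pi$. \qed

\section*{Part III. Examples}

\section{Construction of prisms with large systole}\label{sec:examples}

\subsection{The lower bound in Theorem \ref{thm:spectral}(1)}\label{ss:lower}
Since $\fs_{n,\gamma}$ is nondecreasing in $\alpha$, it suffices to treat small $\alpha$. Put
\[
j=\frac2\kappa,\qquad\tau=j-1,\qquad p=2-n(1-\tau),\qquad\eps=\alpha^{1/j}.
\]
Then $p=0$ if $\gamma=0$, and $(q-1)p=1-\tau$ otherwise, where $q=4/\gamma$. For $\arcsin\eps\le r\le\frac\pi2$ and $0\le s\le\alpha$, consider
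\[
h=\frac{dr^2}W+W\sin^{2-2\tau}r\,d\phi^2+\cos^2r\,\sin^{-2\tau}r\,ds^2,\qquad W=1-\Big(\frac\eps{\sin r}\Big)^j .
\]
For $W\equiv1$ and $\tau=\frac13$ this is a slice of a Linet--Tian spacetime \cite{Lin,Ti}. The factor $W$ caps off its singularity.

Choose the period of $\phi$ so that $h$ is smooth along the axis $\{W=0\}$. The result is a $3$-ball with totally geodesic faces $\{s=0\}$ and $\{s=\alpha\}$. They meet along the circle $\{r=\frac\pi2\}$ at the angle $\alpha\sqrt{W(\pi/2)}<\alpha$.

Let $\ell=\log\sin r$. Given any metric $\tilde h$ on this ball, equip its product with a flat $T^{n-3}$ with
\[
g=\tilde h+e^{2(1-\tau)\ell}g_{T^{n-3}},\qquad f=p\ell .
\]
The warped product formula gives
\[
R^q_f(g)=\cS(\tilde h):=R_{\tilde h}-2(3\tau-1)\big(\Delta_{\tilde h}\ell+\tau|\nabla\ell|^2_{\tilde h}\big).
\]
When $W\equiv1$, the level sets of $r$ have weighted mean curvature $H=\tau\cot r-\tan r$, and
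\[
\cS=-2H'-H^2-(\tan r+\tau\cot r)^2-2\tau(1-\tau)\cot^2r=2j .
\]
Restoring $W$ in this computation gives
\[
\cS(h)=2jW-W''-(j\cot r-2\tan r)W'=j\Big(2+\frac{1-W}{\sin^2r}\Big).
\]

It remains to create the bottom face. We open a conformal neck, as in \cite{SY}. Let $o$ be the point of the axis with $s=0$, and let $\hat h=\eps^{-2}h$. Since $\eps^j=\alpha$, the metrics $\hat h$ converge smoothly near $o$ as $\alpha\to0$, in the variables $\eps^{-1}\sin r$ and $s/\alpha$. So do the forms $d\ell$. Moreover $\cS(\hat h)\ge j/2$ on a ball of fixed radius about $o$. All constants below are independent of $\alpha$.

Let $d$ be the $\hat h$-distance to $o$. Choose a function $\Gamma(d)\ge0$, supported in a smaller ball, which equals $1/d-\sqrt d$ near $o$. Since $d\ell(o)=0$,
\[
8\Delta\Gamma+4(3\tau-1)\langle\nabla\ell,\nabla\Gamma\rangle=-6d^{-3/2}+O(d^{-1})\quad\text{near }o .
\]
Hence this expression is bounded above. For $\psi=1+\delta\Gamma$ with $\delta>0$ small and fixed, we get on the ball
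\[
\cS(\psi^4\hat h)=\psi^{-5}\big(\psi\,\cS(\hat h)-8\Delta\psi-4(3\tau-1)\langle\nabla\ell,\nabla\psi\rangle\big)\ge\tfrac j4\,\psi^{-5}.
\]
In the new metric, the level sets of $d$ have weighted mean curvature $(2+o(1))\psi^{-2}/d$ as $d\to0$, for the normal pointing towards $o$. Fix $d_0$ so small that this is positive, and remove $\{d<d_0\}$.

Take $\tilde h=\psi^4h$ on what remains. We obtain a toric cylinder with
\[
\partial_-M=\{d=d_0\},\qquad\partial_0M=\{s=0\},\qquad\partial_+M=\{s=\alpha\}.
\]
By reflection symmetry, $\partial_0M$ has $\bar H_f=0$ and is orthogonal to $\partial_-M$. On the modified part, $\cS(\tilde h)\ge c\eps^{-2}$. So \eqref{eq:spectral} holds with $R_0=2j$ when $\alpha$ is small.

The projection to the disk $(\{s=0\},h)$ is $1$-Lipschitz. A homotopically nontrivial disk projects onto the geodesic disk of radius $\eps d_0$ about $o$ with nonzero degree. Hence $\sys_2\ge c\,\eps^2=c\,\alpha^\kappa$. \qed

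\subsection{Proof of Theorem \ref{thm:spectral}(2)}
The quantity $R^q_f$ does not decrease when $q$ decreases. So it suffices to treat $q$ slightly smaller than $\frac{n-1}n$. The formulas above then give $j<0$ and $\tau<-1$.

In the definitions of $h$, $W$ and $\ell$, replace $\sin r,\cos r$ by $\cosh r,\sinh r$. Take $\eps=\alpha^{1/(\tau-1)}$, which is now large, and $0\le r\le\operatorname{arccosh}\eps$. The edge is $\{r=0\}$, and the same computation gives
\[
\cS(h)=-j\Big(2+\frac{1-W}{\cosh^2r}\Big)\ge2|j| .
\]
As $\alpha\to0$, the metrics $h$ and the forms $d\ell$ converge near $o$ without rescaling. Opening the neck as in Section \ref{ss:lower} gives toric cylinders of angle at most $\alpha$ for which $R_0$ and $\sys_2$ have positive lower bounds independent of $\alpha$. \qed

\subsection{A prism with angle $\frac\pi3$}
Let
\[
g=\frac{dr^2}V+V\,d\phi^2+r^2ds^2,\qquad V=\frac{(r-1)(5-r-r^2)}{3r},\qquad1\le r\le r_1=1.465,
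\]
where $\phi$ has period $4\pi$. This metric is smooth at $r=1$, and $R_g=-(rV)''/r=2$. It is a totally geodesic slice of a Riemannian Schwarzschild--de Sitter metric.

Put $E=r\sqrt V$. Then $3E^2=-r^4+6r^2-5r$, and $E'>0$ on $(1,r_1]$. Let $r_0=1.262$. By Clairaut's relation, there is a minimal surface of revolution $s=s(r)$, $r_0\le r\le r_1$, which meets the slices of constant $s$ at the angle $\arcsin(E(r_0)/E(r))$. Together with two totally geodesic slices, it bounds a capillary prism with lower angle $\frac\pi2$. Since
\[
3E(r_0)^2<0.7094<\tfrac34\cdot3E(r_1)^2,
\]
its upper angle is less than $\frac\pi3$.

Projection along $s$ shows that the systole is the area $4\pi(r_0-1)$ of the bottom face. Hence $\fs_3(\pi/3)\ge8\pi(r_0-1)=2.096\,\pi$. This completes the proof of Theorem \ref{thm:three}. \qed

\end{document}
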